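\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\title{Hyperfields, logarithmic differents, and embeddings of valued fields}
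\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete valued field of rank one and mixed characteristic $(0,p)$, with $\nu(p)=1$, and let $\delta\in[0,\infty]$ measure the torsion of its logarithmic differentials. The valuation need not be discrete and the residue field need not be perfect. We show that for $\lambda>\delta+\min\{\delta,1\}/(p-1)$, every homomorphism over $p$ from a valued hyperfield of $K$ to the level $\lambda$ hyperfield of a spherically complete field $L$ agrees at level $\lambda-\delta$ with an embedding of $K$ into $L$. Conversely, for every $0<\lambda<\delta$ there is such a homomorphism for which $K$ does not embed into $L$. Neither bound can be replaced by a better continuous function of $\delta$.

We also show that $\delta\le a$ whenever $p$ is not a $p^{a+1}$-th power in the first hyperfield of $K$. This characterizes the fields for which homomorphisms lift exactly at all levels. For discrete valuations it gives the optimal level in J.~Lee's lifting theorem for every pair of ramification indices, and the optimal level in his relative completeness theorem.
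\end{abstract}

\maketitle

\section{Introduction}
A homomorphism from a valued field $K$ to a valued hyperfield
\[
\CH^\lambda(L)=L/\{1+x:\nu(x)\ge\lambda\}
\]
is a map which respects the field operations up to a fixed relative error. Normalize $\nu(p)=1$, and let $\ell(K)$ be the infimum of the levels $\lambda$ at which every such homomorphism fixing $p$, with $L$ spherically complete, lifts to an embedding of fields. In this article we prove that every complete field $K$ of rank one and mixed characteristic satisfies
\begin{equation}\label{eq:main}
\delta(K)\ \le\ \ell(K)\ \le\ \delta(K)+\frac{\min\{\delta(K),1\}}{p-1},
\end{equation}
where $\delta(K)\in[0,\infty]$ is the logarithmic different of $K$ (see Theorems \ref{thm:lifting} and \ref{thm:converse}). Thus a lifting theorem holds for $K$ if and only if $\delta(K)$ is finite. We then bound $\delta(K)$ in terms of the first hyperfield of $K$ (see Theorem \ref{thm:bound}), and deduce optimal results for finitely ramified fields (see Theorems \ref{thm:discrete} and \ref{thm:AKE}).

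\medskip
Valued hyperfields go back to M.~Krasner \cite{Kr}. The lifting problem for them was studied by J.~Lee \cite{Lee}, following his work with W.~Lee on residue rings \cite{LL}. For a complete discrete valued field $K$ with perfect residue field, write $\CH_n(K)=K/(1+\fm^n)$, and let $M(K)$ be the largest value of the difference of two distinct conjugates of a uniformizer over the Witt ring.

\begin{fact}[{\cite[Section 3]{Lee}}]\label{fact:Lee}
Let $K_1,K_2$ be complete discrete valued fields of mixed characteristic with perfect residue fields and ramification indices $e_1,e_2$. If $m>M(K_1)e_1e_2$, every homomorphism $\CH_n(K_1)\to\CH_m(K_2)$ over $p$ has a lifting $K_1\to K_2$. If $p\nmid e_1$, every such homomorphism, for any $m$, is induced by an embedding.
\end{fact}

Lee also treated infinite tame extensions, and in \cite{Lee2} he allowed imperfect residue fields when $e_1=e_2$. For residue rings, bounds were given by X.-D.~Hou and K.~Keating \cite{HK}, by S.~Anscombe, P.~Dittmann and F.~Jahnke \cite{ADJ}, and by P.~Velavan \cite{Ve}. The strongest result is the following.

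\begin{fact}[{\cite[Main Theorems A and B]{LL2}}]\label{fact:LL2}
Let $p\mid e$ and $N_p(e)=e(1+\nu(e))+\lfloor e/(p-1)\rfloor+1$. For complete discrete valued fields of the same ramification index $e$ and $n\ge N_p(e)$, every homomorphism of the $n$-th residue rings agrees with an embedding of the fields on the residue rings of length $n-(e-1+e\nu(e))$. The number $N_p(e)$ is optimal.
\end{fact}

The proofs of these facts apply Krasner's lemma to an Eisenstein polynomial over an unramified subfield. A general valued field has no such presentation, and this leads to the first question.

\begin{question}\label{q:general}
For which valued fields $K$ do all homomorphisms over $p$ of sufficiently high level lift, and how high must the level be?
\end{question}

For $K_1=\BQ_p((-p)^{1/e_1})$ with $p\mid e_1$, the bound in Fact \ref{fact:Lee} is $e_2+e_1e_2/(p-1)$. Fact \ref{fact:LL2} suggests that much less is needed.

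\begin{question}\label{q:discrete}
Given $e_1$ and $e_2$, what is the least $m$ for which the lifting in Fact \ref{fact:Lee} always exists, with arbitrary residue fields?
\end{question}

In Section \ref{sec:prelim}, we define $\delta(K)$ and derive its basic properties from two theorems of O.~Gabber and L.~Ramero. In Section \ref{sec:lifting}, we answer Question \ref{q:general}. Subsection \ref{sub:upper} proves the upper bound in \eqref{eq:main}, over an arbitrary base field. Newton's method would require $\lambda>2\delta$. To do better we move the approximate embedding along a path with divided powers. This use of divided powers is modelled on J.-M.~Fontaine's lifting lemma for finite flat algebras \cite[Proposition 1.7]{Fo}. Subsection \ref{sub:lower} proves the lower bound with an ultraproduct of local fields, and shows that the loss of precision $\delta(K)$ is optimal for each $K$. In Subsection \ref{sub:bound}, we show that $\delta(K)\le a$ if $p\notin K^{\times p^{a+1}}(1+\fm)$, and that homomorphisms lift exactly at all levels if and only if $p\notin K^{\times p}(1+\fm)$.

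In Section \ref{sec:discrete}, we answer Question \ref{q:discrete}: for $p\mid e_1\mid e_2$ the least $m$ is $e_2\nu(e_1)+\lfloor e_2/(p-1)\rfloor+1$. We also compute $\ell(K)$ for discrete $K$ with perfect residue field, and deduce that both sides of \eqref{eq:main} are optimal. In Section \ref{sec:AKE}, we find the optimal level for relative completeness. For general $K$ we determine $\ell(K)$ only within the interval \eqref{eq:main}, of length at most $1/(p-1)$, and we do not treat targets which are not spherically complete.

\section{Preliminaries}\label{sec:prelim}
Until Section \ref{sec:AKE}, a \emph{valued field} is an extension $K$ of $\BQ_p$ with a real valuation $\nu$ extending the $p$-adic one, so that $\nu(p)=1$. Completion does not change the hyperfields, so this covers every field of rank one and mixed characteristic. Embeddings preserve $\nu$, and hence fix $\BQ_p$. We write $R(K)$ for the valuation ring, $\fm$ for its maximal ideal, and $I_\mu=\{x:\nu(x)\ge\mu\}$ for $\mu\in\BR$. A valued field is \emph{spherically complete} if every chain of closed balls has a common point. Complete discrete valued fields have this property, and every valued field has an immediate extension with it.

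For $\lambda>0$ put $\CH^\lambda(K)=K/(1+I_\lambda)$. The class of $x$ is written $[x]$, and
\[
[z]\in[x]+[y]\iff\nu(z-x-y)\ge\lambda+\min\{\nu(x),\nu(y)\}.
\]
The \emph{first hyperfield} is $\CH_1(K)=K/(1+\fm)$. If $K$ is discrete of ramification index $e$, then $\CH_n(K)=\CH^{n/e}(K)$.

\begin{definition}
A \emph{homomorphism} $f:K\to\CH^\lambda(L)$ is a multiplicative map such that $f(0)=0$, $f(1)=1$, $f(x+x')\in f(x)+f(x')$, and $\nu(x)\le\nu(x')\Leftrightarrow\nu(f(x))\le\nu(f(x'))$. It is \emph{over $p$} if $f(p)=[p]$, and \emph{over} a common valued subfield $F$ if $f(c)=[c]$ for all $c\in F$.
\end{definition}

A homomorphism from a valued hyperfield of $K$, in the sense of \cite{Lee}, gives one from $K$ by composition. Suppose $f$ is over $p$. Comparing powers of $x$ with powers of $p$ shows that $f$ preserves values. Hence $f$ factors through $\CH^\lambda(K)$ and induces a ring homomorphism $\bar f:R(K)\to R(L)/I_\lambda$. On $\BZ_p$ this is the canonical map, so $f$ is over $\BQ_p$.

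\begin{definition}
An embedding $g:K\to L$ is a \emph{lifting} of $f$ if $g(x)/y\in1+\fm$ for all $x\in K^\times$ and $y\in f(x)$. It \emph{agrees with $f$ at level} $\mu>0$ if always $g(x)/y\in1+I_\mu$. The \emph{lifting level} $\ell(K)\in[0,\infty]$ is the infimum of the $\lambda>0$ such that every homomorphism $K\to\CH^\lambda(L)$ over $p$, with $L$ spherically complete, has a lifting.
\end{definition}

We use spherical completeness of the target in the following standard form.

\begin{lemma}\label{lem:compact}
Let $L$ be spherically complete. Consider a system of conditions $\nu(b+\sum_su_sZ_s)\ge\mu$ in any set of unknowns $Z_s$, where the sums are finite, $b,u_s\in L$ and $\mu\in\BR\cup\{\infty\}$. If every finite subsystem is solvable in $L$, so is the system.
\end{lemma}
\begin{proof}
By Zorn's lemma we may assume that the system is maximal among the finitely solvable ones. Fix $s$. The $s$-th coordinates of the solutions of a finite subsystem form a coset of an $R(L)$-submodule of $L$. Any two of these cosets meet, so they form a chain, and a closed ball lies between any two distinct members. Thus they have a common element $z_s$. By maximality the condition $Z_s=z_s$ belongs to the system. Each condition involves finitely many unknowns, so $(z_s)$ satisfies it.
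\end{proof}

Next we recall logarithmic differentials (compare \cite[Section 6.4]{GR}).

\begin{definition}
For valued fields $F\subset K$, let $\Omega(K/F)$ be the $R(K)$-module generated by symbols $\dlog x$, $x\in K^\times$, with the relations
\[
\dlog xy=\dlog x+\dlog y,\qquad \dlog c=0\quad(c\in F^\times),\qquad \sum_jm_j\dlog m_j=0,
\]
the last whenever the nonzero elements $m_j\in R(K)$ have sum $0$. The \emph{order} of a torsion element is $\ord\omega=\inf\{\nu(b):b\in R(K),\ b\omega=0\}$. The \emph{logarithmic different} $\delta(K/F)\in[0,\infty]$ is the supremum of these orders. We omit $F$ when $F=\BQ_p$.
\end{definition}

Applying the last relation to the elements $\beta m_j$ gives
\begin{equation}\label{eq:rule}
\sum_j\beta m_j\dlog m_j=0\qquad\text{if }\ \beta,m_j\in K^\times,\ \ \sum_jm_j=0,\ \ \beta m_j\in R(K).
\end{equation}
Recall that torsion-free modules over a valuation ring are flat, and that extensions of valuation rings are faithfully flat.

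\begin{fact}[{\cite[Theorems 6.5.8 and 6.5.20]{GR}; see also \cite[Theorem 4.10]{He}}]\label{fact:GR}
Let $F\subset K$ be an extension of valued fields of characteristic $0$.
\begin{enumerate}
\item The cotangent complex of $R(K)$ over $R(F)$ is concentrated in degree $0$.
\item If $F$ is algebraically closed, then $\Omega_{R(K)/R(F)}$ is torsion-free.
\end{enumerate}
\end{fact}

We need logarithmic forms of this fact. Logarithmic cotangent complexes of valued fields are studied in \cite{Ma}; here we derive what we use directly.

\begin{notation}\label{not:pres}
Let $\bx=(x_s)_{s\in S}$ enumerate $K^\times$, repetitions being allowed. Let $B\subset F[X_s^{\pm1}:s\in S]$ be the ring of Laurent polynomials all of whose terms $m$ satisfy $\nu(m(\bx))\ge0$. Evaluation at $\bx$ maps $B$ onto $R(K)$. Let $J$ be the kernel. Put $\partial_s=X_s\,\partial/\partial X_s$, which preserves $B$, and $\nabla h=((\partial_sh)(\bx))_s\in R(K)^{(S)}$.
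\end{notation}

\begin{lemma}\label{lem:pres}
Sending the $s$-th basis vector to $\dlog x_s$ gives an exact sequence
\[
0\to J/J^2\xrightarrow{\ \nabla\ }R(K)^{(S)}\to\Omega(K/F)\to0.
\]
\end{lemma}
\begin{proof}
The composite is zero by \eqref{eq:rule}. Write $X_x$ for any variable attached to $x$. The gradients of $X_s/X_{s'}-1$ (for $x_s=x_{s'}$), $X_xX_y/X_{xy}-1$, $X_c/c-1$ and $\sum X_{m_j}$ give the defining relations of $\Omega(K/F)$. So only injectivity needs proof.

Give $K'=K(T_s:s\in S)$ the Gauss valuation with $\nu(T_s)=\nu(x_s)$, and put $F'=F(T_s:s\in S)$ and $Y_s=X_s/T_s$. The map $B[Y^{\pm1}]\to R(K')$, $X_s\mapsto x_s$, $Y_s\mapsto x_s/T_s$, has kernel $J[Y^{\pm1}]$. Let $Q$ be the localization of $B[Y^{\pm1}]$ at the elements mapping to units. Then $Q$ is flat over $B$ and $Q/JQ=R(K')$.

Let $B_T$ be the copy of $B$ in the variables $T$. Then $B[Y^{\pm1}]=B_T[Y^{\pm1}]$, and $R(F')$ is the localization of $B_T$ at its elements of value $0$. So $Q$ is a localization of $R(F')[Y^{\pm1}]$. Hence the first homology of the cotangent complex of $R(K')$ over $R(F')$ is the kernel of
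\[
J/J^2\otimes_{R(K)}R(K')=JQ/J^2Q\longrightarrow\bigoplus_sR(K')\,dY_s/Y_s .
\]
This map is $\nabla\otimes1$. Now apply Fact \ref{fact:GR}(1) and faithful flatness.
\end{proof}

\begin{lemma}\label{lem:trans}
For $F\subset K\subset K_1$ the sequence
\[
0\to\Omega(K/F)\otimes R(K_1)\to\Omega(K_1/F)\to\Omega(K_1/K)\to0
\]
is exact. In particular, orders are preserved and $\delta(K/F)\le\delta(K_1/F)$.
\end{lemma}
\begin{proof}
Right exactness follows from the definition. Take variables $X$ indexed by $K^\times$ and $Z$ indexed by $K_1^\times$. Let $(B,J)$, $(B_1,J_1)$, $(B_2,J_2)$ be the presentations of $K/F$, $K_1/F$, $K_1/K$ in the variables $X$, $(X,Z)$, $Z$ respectively. Substituting $X=\bx$ maps $B_1$ onto $B_2$ and $J_1$ onto $J_2$. The kernel is $JB_1$, as one sees by dividing the coefficient of each monomial in $Z$ by one of its terms of least value.

Suppose $(u,0)=\nabla h$ with $h\in J_1$. The image of $h$ in $J_2$ has gradient zero, so it lies in $J_2^2$ by Lemma \ref{lem:pres}. Thus $h\in J_1^2+JB_1$ and $u\in R(K_1)\nabla J$. This proves injectivity. The last assertion follows by flatness.
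\end{proof}

\begin{lemma}\label{lem:simple}
Let $K=F(\pi)$ with $\pi\neq0$, let $E$ be the minimal polynomial of $\pi$, of degree $e$, and suppose $\nu(\sum_{i<e}c_i\pi^i)=\min_i\nu(c_i\pi^i)$ for all $c_i\in F$.
\begin{enumerate}
\item $\Omega(K/F)$ is generated by $\dlog\pi$, whose annihilator is $(E'(\pi)/\pi^{e-1})$.
\item Suppose $\nu(F^\times)=\BZ$ and $E$ is Eisenstein. If $b\in L\supset F$ and $\nu(E(b))\ge1+\lambda$ with $\lambda>0$, there is a homomorphism $K\to\CH^\lambda(L)$ over $F$ sending $\pi$ to $[b]$. If $[L:F]=e$, it induces an isomorphism $\CH^\lambda(K)\cong\CH^\lambda(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $e>1$. Write $x=h_x(\pi)$ with $h_x\in F[X]$ of degree less than $e$. For the Gauss valuation $w$ with $w(X)=\nu(\pi)$ we have $w(h_x)=\nu(x)$ and $w(E)=e\nu(\pi)$. Therefore
\[
h_xh_{x'}=h_{xx'}+qE,\qquad w(q)\ge\nu(xx')-e\nu(\pi).
\]

(1) Put $D(x)=\pi h_x'(\pi)/x\in R(K)$. By \eqref{eq:rule}, $\dlog x=D(x)\dlog\pi$, and $E'(\pi)/\pi^{e-1}$ kills $\dlog\pi$. Differentiating the displayed identity gives $D(xx')\equiv D(x)+D(x')$ modulo this element. Also $x\mapsto xD(x)$ is additive and vanishes on $F$. So $D$ satisfies the defining relations modulo this element, and $D(\pi)=1$.

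(2) We have $\nu(b)=1/e$. So $x\mapsto h_x(b)$ is $F$-linear, preserves values, and is multiplicative modulo $1+I_\lambda$. If $[L:F]=e$, it is bijective and its inverse has the same properties.
\end{proof}

By (1), $\Omega(F)=0$ for a finite unramified extension $F$ of $\BQ_p$. So if $K$ is any finite extension of $\BQ_p$, with uniformizer $\pi$ and Eisenstein polynomial $E=\sum c_iX^i$ over its maximal unramified subfield, then $\Omega(K)$ is generated by $\dlog\pi$ and
\begin{equation}\label{eq:local}
\delta(K)=\nu(\pi E'(\pi))-1=\min_{1\le i\le e}\{\nu(ic_i)+i/e\}-1.
\end{equation}

\begin{lemma}\label{lem:torsion}
Let $K$ be algebraically closed. Any finitely many torsion elements of $\Omega(K)$ lie in $R(K)\dlog\xi$ for a uniformizer $\xi$ of some finite extension of $\BQ_p$. In particular, of any two torsion elements one is a multiple of the other.
\end{lemma}
\begin{proof}
Let $C=\BQ_p^{alg}\subset K$ and consider
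\[
\Omega_{R(K)/R(C)}\to\Omega(K/C)\to\Omega_{K/C},\qquad dx\mapsto x\dlog x,\quad\dlog x\mapsto dx/x.
\]
The composite is injective by Fact \ref{fact:GR}(2). The first map is onto: a nonzero $x\in R(K)$ is $t^{p^n}$ with $\nu(t)\le n$ for large $n$, and $(p^n/t)\,dt$ maps to $\dlog x$. So $\Omega(K/C)$ is torsion-free. By Lemma \ref{lem:trans}, the torsion of $\Omega(K)$ lies in $\Omega(C)\otimes R(K)$, which is the directed union of the modules $R(K)\dlog\xi$.
\end{proof}

\section{Lifting}\label{sec:lifting}
Put $\kappa(\delta)=\delta+\min\{\delta,1\}/(p-1)$.

\subsection{Fields of finite different}\label{sub:upper}
In this subsection $K$ and $L$ extend a valued field $F$, the field $L$ is spherically complete, and $\delta=\delta(K/F)$ is finite. We use Notation \ref{not:pres} with $S=K^\times$, and put $X_0=0$. A \emph{point of level $\lambda$} is a family $y=(y_x)_{x\in S}$ in $L$ such that $\nu(y_x)=\nu(x)$ and $h(y)\in I_\lambda$ for all $h\in J$. For $z\in L^S$ we write $\langle\nabla_yh,z\rangle=\sum_x(\partial_xh)(y)z_x$.

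\begin{lemma}\label{lem:points}
The points of level $\lambda$ are exactly the families of representatives $y_x\in f(x)$ of the homomorphisms $f:K\to\CH^\lambda(L)$ over $F$. For such a family, $h(y)$ represents $\bar f(h(\bx))$ for all $h\in B$.
\end{lemma}
\begin{proof}
If $y$ represents $f$, then $m(y)\in f(m(\bx))$ for every term $m$. Since $\bar f$ is additive, this gives the last assertion, and so $y$ has level $\lambda$. For the converse, evaluate at $y$ the elements $X_xX_{x'}/X_{xx'}-1$, $X_c/c-1$, and $(X_x+X_{x'}-X_{x+x'})/X_x$ of $J$, the last for $\nu(x)\le\nu(x')$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $y$ be a point of level $\lambda$, let $\delta<\delta'\le\lambda$, and let $\Sigma\subset J$ be finite. There are $g_1,\dots,g_k\in J$ and $d_1,\dots,d_k\in[0,\delta')$ such that:
\begin{enumerate}
\item $\Sigma\subset Bg_1+\dots+Bg_k+J^2$;
\item every entry of $\nabla g_i$ has value at least $d_i$;
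\item for all $\sigma\in\BR$ and $b_i\in I_{d_i+\sigma}\subset L$ there is $z\in I_\sigma^S$ with $\langle\nabla_yg_i,z\rangle=b_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the intersection of $R(K)^{(S)}$ with the $K$-span of $\nabla\Sigma$. It is a saturated submodule of a finite free module, hence a finite free direct summand. Its image in $\Omega(K/F)$ is torsion, so $\alpha V\subset\nabla J$ for some $\alpha\in R(K)$ with $\nu(\alpha)<\delta'$. By the theory of elementary divisors, $V$ has a basis $u_1,\dots,u_k$ such that $\alpha V+R(K)\nabla\Sigma$ has a basis $\alpha_1u_1,\dots,\alpha_ku_k$, where $\alpha_i\mid\alpha$. Choose $g_i\in J$ with $\nabla g_i=\alpha_iu_i$ and put $d_i=\nu(\alpha_i)$. Then (2) holds, and (1) follows from Lemma \ref{lem:pres}.

Since $d_i<\lambda$, Lemma \ref{lem:points} shows that the vector $y_{\alpha_i}^{-1}\nabla_yg_i$ is integral, and that its residue is the image of the residue of $u_i$ under the induced embedding of residue fields. These residues are linearly independent. So the matrix formed by these vectors has an invertible $k\times k$ minor, which gives (3).
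\end{proof}

\begin{proposition}\label{prop:step}
Let $y$ be a point of level $\lambda=\kappa(\delta)+\eta$ with $\eta>0$. There is a point $\tilde y$ of level $\lambda+\eta$ with $\tilde y_x/y_x\in1+I_{\lambda-\delta}$ for all $x$.
\end{proposition}
\begin{proof}
Put $r=\lambda-\delta\ge\eta$ and $\sigma_n=nr-\nu(n!)$, and define
\[
\CA_\mu=\Big\{\sum_{n\ge0}c_nt^n\in L[[t]]:\nu(c_n)\ge\mu+\sigma_n\text{ for all }n\Big\}.
\]
Since binomial coefficients are integers, $\CA_\mu\CA_{\mu'}\subset\CA_{\mu+\mu'}$. The elements of the ring $\CA_0$ with constant term $1$ are units, and $d/dt$ maps $\CA_0$ into $\CA_r$. We construct $z_n\in I_{\sigma_n}^S$ for $n\ge1$ such that the paths
\[
y^{(n)}_x=y_x(1+z_{1,x}t+\dots+z_{n,x}t^n)
\]
satisfy, for all $h\in J$,
\begin{gather}
h(y)+\langle\nabla_yh,z_1\rangle\in I_{\lambda+r},\label{eq:first}\\
h(y^{(n)})\in\CA_\delta+t^{n+1}L[[t]].\label{eq:nth}
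\end{gather}
For any choice of $z_i\in I_{\sigma_i}^S$, the map $h\mapsto h(y^{(n)})$ is a ring homomorphism $B\to\CA_0$.

\smallskip
\emph{Step 1: the linear term.} Let $0<r'<r$ and let $\Sigma\subset J$ be finite. Lemma \ref{lem:linear} with $\delta'=\lambda-r'$ gives $g_i$ and $z\in I_{r'}^S$ with $g_i(y)+\langle\nabla_yg_i,z\rangle=0$. By the Leibniz rule, the $h\in J$ with $h(y)+\langle\nabla_yh,z\rangle\in I_{\lambda+r'}$ form an ideal of $B$ containing $J^2$. So this ideal contains $\Sigma$. Apply Lemma \ref{lem:compact} to these conditions on $z$, for all $r'$ and all $h$ at once. We obtain $z_1\in I_r^S$ satisfying \eqref{eq:first}. Both $h(y)$ and $\langle\nabla_yh,z_1\rangle$ then have value at least $\lambda=\delta+\sigma_1$, which gives \eqref{eq:nth} for $n=1$.

\smallskip
\emph{Step 2: an estimate.} Let $n\ge2$ and suppose that $y^{(n-1)}$ has been constructed. Let $c(h)$ be the coefficient of $t^n$ in $h(y^{(n-1)})$. We claim that if $g\in J$, $0\le d\le\delta$, and all entries of $\nabla g$ have value at least $d$, then
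\begin{equation}\label{eq:estimate}
\nu(c(g))\ge d+\sigma_n.
\end{equation}
Indeed, for $b=(\partial_xg)(\bx)$ we have $\partial_xg-X_b\in J$ and $X_b(y^{(n-1)})\in\CA_d$. By the induction hypothesis, $(\partial_xg)(y^{(n-1)})\in\CA_d+t^nL[[t]]$. Hence
\[
\frac{d}{dt}\,g(y^{(n-1)})=\sum_x(\partial_xg)(y^{(n-1)})\,\frac{dy^{(n-1)}_x/dt}{y^{(n-1)}_x}\ \in\ \CA_{d+r}+t^nL[[t]].
\]
The coefficient of $t^{n-1}$ gives $\nu(nc(g))\ge d+r+\sigma_{n-1}$, which is \eqref{eq:estimate}.

\smallskip
\emph{Step 3: the term of degree $n$.} Condition \eqref{eq:nth} says that $c(h)+\langle\nabla_yh,z_n\rangle\in I_{\delta+\sigma_n}$. By Lemma \ref{lem:compact} it suffices to satisfy it for $h$ in a finite set $\Sigma$. Take $g_i,d_i$ from Lemma \ref{lem:linear} with $\delta'=\lambda$. Put $b_i=-c(g_i)$ if $d_i\le\delta$, and $b_i=0$ otherwise. By \eqref{eq:estimate} there is $z_n\in I_{\sigma_n}^S$ with $\langle\nabla_yg_i,z_n\rangle=b_i$. Then every $g_i$ satisfies \eqref{eq:nth}; for $d_i>\delta$ this follows from \eqref{eq:estimate} with $d=\delta$.

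The $h\in B$ satisfying \eqref{eq:nth} form an ideal. For $h\in J$, the series $h(y^{(n)})$ lies in $\CA_\delta+(\CA_0\cap t^nL[[t]])$, so this ideal contains $J^2$. Hence it contains $\Sigma$, and the construction is complete.

\smallskip
\emph{Step 4: evaluation at $t=1$.} Suppose $\delta\ge1$. Then $r=1/(p-1)+\eta$, so $\sigma_n\ge r+(n-1)\eta$ for $n\ge1$. Thus evaluation at $1$ is a ring homomorphism $\CA_0\to R(L)$. Let $y^{(\infty)}$ be the $t$-adic limit of the paths and $\tilde y$ its value at $1$. For $h\in J$ we have $h(y^{(\infty)})\in\CA_\delta$. The sum of its first two coefficients lies in $I_{\lambda+r}$ by \eqref{eq:first}, and the others have value at least $\delta+r+\eta$. So $h(\tilde y)\in I_{\lambda+\eta}$.

Suppose $\delta<1$, so that $r=\delta/(p-1)+\eta$. Let $\tilde y$ be the value of $y^{(p-1)}$ at $1$. Since $\sigma_n=nr$ for $n<p$, the series $h(y^{(p-1)})$, $h\in B$, lie in the ring of series whose $n$-th coefficient is in $I_{nr}$ for all $n$. Evaluation at $1$ is a homomorphism on this ring. For $h\in J$, the first two coefficients have sum in $I_{\lambda+r}$. Those with $2\le n<p$ lie in $I_{\delta+2r}=I_{\lambda+r}$. The remaining ones have value at least $pr=\lambda+(p-1)\eta$. Again $h(\tilde y)\in I_{\lambda+\eta}$.

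In both cases $\tilde y_x/y_x\in1+I_r$.
\end{proof}

\begin{theorem}\label{thm:lifting}
Let $K$ and $L$ be valued fields extending $F$, with $L$ spherically complete and $\delta=\delta(K/F)<\infty$. If
\[
\lambda>\delta+\frac{\min\{\delta,1\}}{p-1},
\]
then every homomorphism $f:K\to\CH^\lambda(L)$ over $F$ agrees at level $\lambda-\delta$ with an embedding $K\to L$ over $F$. In particular, $\ell(K)\le\kappa(\delta(K))$.
\end{theorem}
\begin{proof}
Write $\lambda=\kappa(\delta)+\eta$. Starting from representatives of $f$, Proposition \ref{prop:step} gives points of levels $\lambda_k=\kappa(\delta)+2^k\eta$, $k\ge0$, with successive quotients in $1+I_{\lambda_k-\delta}$. They converge coordinatewise to a family $y$ at which $J$ vanishes. By Lemma \ref{lem:points}, applied at every level, $x\mapsto y_x$ is an embedding over $F$. It agrees with $f$ at level $\lambda_0-\delta$.
\end{proof}

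\subsection{The converse}\label{sub:lower}
Put $C=\BQ_p^{alg}$. We first approximate a local field by one of small different, and then pass to an ultraproduct.

\begin{lemma}\label{lem:perturb}
Let $0<\lambda<\mu$ and let $K$ be a finite extension of $\BQ_p$. There are a finite extension $L$ of $\BQ_p$ with $\delta(L)\le\mu$ and a homomorphism $K\to\CH^\lambda(L)$ over $p$.
\end{lemma}
\begin{proof}
After enlarging $K$, its ramification index satisfies $(\mu-\lambda)e\ge2$. If $\delta(K)\le\mu$, take $L=K$. Otherwise $p\mid e$ by \eqref{eq:local}. Choose an integer prime to $p$ in $[\lambda e,\mu e]$ and write it as $ke+j$ with $0<j<e$, so that $p\nmid j$. Let $E$ be an Eisenstein polynomial for $K$ over its maximal unramified subfield $F$. Let $b$ be a root of the Eisenstein polynomial $E+p^{k+1}X^j$, and put $L=F(b)$. Then $\nu(E(b))\ge1+\lambda$, so Lemma \ref{lem:simple}(2) gives the homomorphism. Since $\nu(bE'(b))=1+\delta(K)>1+\mu$, formula \eqref{eq:local} gives $\delta(L)=k+j/e\le\mu$.
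\end{proof}

\begin{lemma}\label{lem:ultra}
Let $L_i\subset C$ be finite extensions of $\BQ_p$ with $\delta(L_i)\le\mu$, and let $\CU$ be a countably incomplete ultrafilter on the index set. Let $O$ be the valuation ring of the elements $(x_i)\in\prod L_i/\CU$ with $\lim_\CU\nu(x_i)>-\infty$. Let $L$ be its residue field, valued by $\lim_\CU\nu$. Then $L$ is spherically complete and $\delta(L)\le\mu$.
\end{lemma}
\begin{proof}
Since radii are real, it suffices to consider countable chains of balls. These have a common point because the ultraproduct is $\aleph_1$-saturated.

The ring $O$ is a coarsening of a henselian valuation ring and has residue characteristic $0$. So a maximal subfield of $O$ containing $\BQ_p$ maps isomorphically onto $L$. Identify $L$ with this subfield, and take its algebraic closure $L^{alg}$ in the ultrapower $C^\CU$. Then $\lim_\CU\nu$ is a real valuation on $L^{alg}$, which contains the diagonal copy of $C$.

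Let $\omega=\sum_jb_j\dlog x_j\in\Omega(L)$ be torsion. By Lemma \ref{lem:torsion}, $\omega=c\dlog\xi$ in $\Omega(L^{alg})$, where $\xi\in C$. By Lemma \ref{lem:pres}, this relation is given by the gradient of a Laurent polynomial $h$ over $\BQ_p$. Thus $h$ vanishes at a finite tuple from $L^{alg}$, its terms are integral there, and the values of the $\partial_sh$ are the coefficients of the relation. These finitely many equations hold in the $i$-th coordinate for almost all $i$.

Fix $\beta\in C^\times$ with $\nu(\beta)>0$. For almost all $i$, the $i$-th coordinates of the terms and of the $b_j$ and $c$ become integral after multiplication by $\beta$. So \eqref{eq:rule} gives
\[
\sum_j\beta b_{j,i}\dlog x_{j,i}=\beta c_i\dlog\xi\qquad\text{in }\Omega(C).
\]
The left side has order at most $\mu$, because $x_{j,i}\in L_i$ and $\Omega(L_i)$ is a torsion module. Hence $\ord(\dlog\xi)\le\mu+\nu(\beta c_i)$. Take the limit along $\CU$ and let $\nu(\beta)\to0$. We get $\ord(c\dlog\xi)\le\mu$, and so $\ord\omega\le\mu$ by Lemma \ref{lem:trans}.
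\end{proof}

\begin{theorem}\label{thm:converse}
Let $K$ be a valued field and $0<\lambda<\delta(K)$. There are a spherically complete field $L$ and a homomorphism $K\to\CH^\lambda(L)$ over $p$ such that there is no embedding $K\to L$. Hence $\delta(K)\le\ell(K)$, and $\ell(K)$ is finite if and only if $\delta(K)$ is finite.
\end{theorem}
\begin{proof}
Choose $\mu$ with $\lambda<\mu<\delta(K)$. Let $i$ range over the finite subsets of the quantifier-free diagram of the valued field $K$ over $\BQ_p$. The theory of algebraically closed nontrivially valued fields is model complete \cite{Ro}. So each $i$ is realized in $C$, hence in a finite extension $K_i$ of $\BQ_p$. Let $\CU$ be an ultrafilter containing all the sets $\{i:i\supset i_0\}$. It is countably incomplete, as it contains $\{i:|i|\ge n\}$ for all $n$. We obtain a field embedding $x\mapsto(x_i)$ of $K$ into $\prod K_i/\CU$ with $\lim_\CU\nu(x_i)=\nu(x)$.

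Take $f_i:K_i\to\CH^\lambda(L_i)$ from Lemma \ref{lem:perturb} and form $L$ as in Lemma \ref{lem:ultra}. Representatives of the $f_i(x_i)$ define an element $y_x\in L$ of value $\nu(x)$. The inequalities expressing that $f_i$ is a homomorphism over $p$ pass to the limit, so $x\mapsto[y_x]$ is one too. An embedding $K\to L$ would give $\delta(K)\le\delta(L)\le\mu$ by Lemma \ref{lem:trans}, a contradiction. The last assertion now follows from Theorem \ref{thm:lifting}.
\end{proof}

The loss of precision in Theorem \ref{thm:lifting} is optimal for each individual field.

\begin{proposition}\label{prop:loss}
Let $0\le d<\delta(K)<\infty$ and $\lambda>3\delta(K)$. There is a homomorphism $K\to\CH^\lambda(L)$ over $p$, with $L$ spherically complete, which agrees with no embedding at level $\lambda-d$.
\end{proposition}
\begin{proof}
Let $L\supset K$ be spherically complete with value group $\BR$. Put $W=\Omega(K)\otimes R(L)$, and take $c\in L$ with $\nu(c)=\lambda/3$. Then $c$ kills the torsion of $W$, so the torsion embeds into $W/cW$. Choose a torsion element $\omega$ of order $o>d$. The $R(L)$-module $L/I_\lambda$ is injective, since $R(L)$ is a maximal valuation ring \cite{Mat}. So there is a linear map $D:W/cW\to L/I_\lambda$ sending $\omega$ to an element of value $\lambda-o$. Choose representatives $z_x\in I_{2\lambda/3}$ of $D(\dlog x)$.

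For $h\in J$ and any family $z'$ in $I_{2\lambda/3}$, Taylor expansion gives
\[
h\big((x(1+z'_x))_x\big)\equiv\langle\nabla h,z'\rangle\pmod{I_{4\lambda/3}}.
\]
So $(x(1+z_x))_x$ is a point of level $\lambda$. Suppose $x\mapsto x(1+z_x')$ is an embedding with $z'\equiv z$ modulo $I_{\lambda-d}$. Let $u\in R(L)^{(S)}$ represent $\omega$. Then $cu\in R(L)\nabla J$, so $\langle u,z'\rangle\in I_\lambda$. Hence $\langle u,z\rangle\in I_{\lambda-d}$, which contradicts $o>d$.
\end{proof}

\subsection{Bounding the different by the first hyperfield}\label{sub:bound}
Let $a(K)\in\{0,1,\dots,\infty\}$ be the supremum of the integers $a$ such that $[p]$ is a $p^a$-th power in $\CH_1(K)$. If $K$ is discrete of ramification index $e$, then $a(K)\le\nu(e)$.

We use the graded ring $G=\bigoplus_\gamma I_\gamma/\{x:\nu(x)>\gamma\}$ of $K$, and write $\bar x\in G$ for the leading term of $x\in K^\times$. This is a domain of characteristic $p$ in which nonzero homogeneous elements are invertible, so graded modules over it are free, with a well-defined rank. As for fields, if $\bar x\notin G^p$, then the powers $\bar x^{i/p}$, $0\le i<p$, are linearly independent over $G$. In that case $K(x^{1/p})$ has graded ring $G[\bar x^{1/p}]$, and Lemma \ref{lem:simple} applies to $x^{1/p}$ over $K$.

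\begin{theorem}\label{thm:bound}
Every valued field satisfies $\delta(K)\le a(K)$. Moreover, $\delta(K)=0$ if and only if $a(K)=0$, and in that case $\Omega(K)$ is torsion-free.
\end{theorem}
\begin{proof}
Put $a=a(K)$ and $\Omega=\Omega(K)$, and let $T$ be the torsion submodule of $\Omega$. Then $T'=T\otimes R(K^{alg})$ is the torsion submodule of $\Omega\otimes R(K^{alg})\subset\Omega(K^{alg})$.

\smallskip
\emph{Step 1: vanishing.} Let $\xi=p^{1/p}$. By Lemmas \ref{lem:trans} and \ref{lem:simple}, the annihilator of $\dlog\xi$ in $\Omega(K^{alg})$ is $(p)$. If $a=0$, the same lemmas show that its annihilator in $\Omega(K^{alg}/K)$ is also $(p)$. So $T'$ contains no nonzero multiple of $\dlog\xi$, and $T'=0$ by Lemma \ref{lem:torsion}.

If $a\ge1$, then $\xi=x(1+\zeta)$ with $x\in K$ and $\nu(\zeta)>0$. Choose $\beta\in K^{alg}$ with $0<\nu(\beta)\le\min\{1,\nu(\zeta)\}$. We claim that $(p/\beta)\dlog\xi=0$ in $\Omega(K^{alg}/K)$. This is clear if $\zeta=0$. Otherwise, since $\sum_{i\ge1}\binom pi\zeta^i\in K$, rule \eqref{eq:rule} gives $\beta^{-1}p\zeta(1+\zeta)^{p-1}\dlog\zeta=0$. The claim follows because $\zeta\dlog\zeta=(1+\zeta)\dlog\xi$. So $T'$ has an element of order $\nu(\beta)$, and $\delta(K)>0$.

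\smallskip
\emph{Step 2: enlarging $K$.} It remains to prove $\delta(K)\le a$ for $1\le a<\infty$. Put $q=p^a$ and write $\bar p=\bar\psi^q$ with $\psi\in K$. Then $\bar\psi\notin G^p$. By Lemma \ref{lem:trans} we may replace $K$ by an algebraic extension which is maximal subject to $\bar\psi\notin G^p$. If now $\bar x\notin G^p$, maximality applied to $K(x^{1/p})$ gives $\bar\psi\in G^p[\bar x]$, and comparing ranks over $G^p$ gives $\bar x\in G^p[\bar\psi]$. Thus $G=G^p[\bar\psi]$. After an immediate extension, $K$ is also spherically complete.

For every $n$, the $\bar\psi^i$ with $0\le i<p^n$ form a basis of $G$ over $G^{p^n}$. Let $\theta$ be the derivation of $G$ over $G^p$ with $\theta(\bar\psi)=\bar\psi$. It preserves degrees and kills $\bar p$. So $\dlog x\mapsto\theta(\bar x)/\bar x$ defines a surjection from $\Omega$ onto the residue field. Hence $\Omega\ne p\Omega$.

\smallskip
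\emph{Step 3: expansions.} For tuples $x=(x_{ij})$ in $K$, with $0\le i<q$ and $0\le j<p$, put $\Phi(x)=\sum\psi^ip^jx_{ij}^{pq}$. The leading terms of the $\psi^ip^j$ form a basis of $G$ over $G^{pq}$. So $\nu(\Phi(x))$ is the least value of a summand, and every nonzero homogeneous element of $G$ is the leading term of some $\Phi(x)$.

Let $\gamma\in\BR$ and $u\in I_\gamma$. On the group $V=\Phi^{-1}(I_\gamma)$, the map $\Phi$ is additive modulo $I_{\gamma+1}$. Put $\epsilon(x)=\min\{\nu(u-\Phi(x)),\gamma+1\}$. The sets
\[
\{x'\in V:\epsilon(x')\ge\epsilon(x)\}=x+\Phi^{-1}(I_{\epsilon(x)}),\qquad x\in V,
\]
form a chain of products of closed balls. So $\epsilon$ attains its maximum, say at $x$. This maximum is $\gamma+1$, since otherwise we could add a tuple whose image has the leading term of $u-\Phi(x)$. Thus $u$ is congruent modulo $I_{\gamma+1}$ to some $\Phi(x)$. Discarding summands, we may assume that all nonzero summands have value in $[\gamma,\gamma+1)$.

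Given $u\in K^\times$, apply this to the successive remainders with $\gamma=\nu(u),\dots,\nu(u)+a$. We get
\[
u=\sum_{i<q}c_i\psi^i+u',\qquad\nu(u')\ge\nu(u)+a+1,
\]
where $c_i\psi^i$ is a finite sum of elements $\psi^ip^jx^{pq}$ of value at least $\nu(u)$. Summands from different stages have different values, so leading terms do not cancel. Therefore $\bar c_i\in G^q$ whenever $c_i\neq0$.

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:rule},
\[
\dlog u\equiv\Big(u^{-1}\sum_{i<q}ic_i\psi^i\Big)\dlog\psi\pmod{p^{a+1}\Omega}.
\]
So $\dlog\psi$ generates $\Omega/p^{a+1}\Omega$. Taking $u=\psi^q$, we see that this module is killed by
\[
b=\psi^{-q}\Big(q\psi^q-\sum_{0<i<q}ic_i\psi^i\Big).
\]
The leading terms of $q\psi^q$ and of the nonzero $ic_i$ lie in $G^q$, over which $1,\bar\psi,\dots,\bar\psi^{q-1}$ are independent. Hence $\nu(b)\le\nu(q)=a$, and $p^a\Omega=p^{a+1}\Omega$.

It follows that $p^aT=p^{a+1}T$ and that the torsion-free module $\Omega/T$ is $p$-divisible. Since $\Omega\ne p\Omega$, we have $T\ne pT$. If $p^aT\ne0$, then $T$ has elements of arbitrarily large order. Then $T'=pT'$ by Lemma \ref{lem:torsion}, contradicting faithful flatness. So $p^aT=0$.
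\end{proof}

Combining this with Theorems \ref{thm:lifting} and \ref{thm:converse} gives a statement in which no differentials occur.

\begin{corollary}\label{cor:explicit}
Let $K$ be a valued field and $a=a(K)$.
\begin{enumerate}
\item If $a<\infty$ and $\lambda>a+1/(p-1)$, then every homomorphism $K\to\CH^\lambda(L)$ over $p$, with $L$ spherically complete, agrees with an embedding at level $\lambda-a$.
\item The homomorphisms $K\to\CH^\lambda(L)$ over $p$ are all induced by embeddings, for all $\lambda>0$ and all spherically complete $L$, if and only if $[p]$ is not a $p$-th power in $\CH_1(K)$.
\end{enumerate}
\end{corollary}

\section{Discrete valued fields and optimality}\label{sec:discrete}
Put $N(e_1,e_2)=1$ if $p\nmid e_1$, and
\[
N(e_1,e_2)=e_2\nu(e_1)+\Big\lfloor\frac{e_2}{p-1}\Big\rfloor+1\qquad\text{if }p\mid e_1.
\]
For $p\mid e$ we have $N(e,e)=N_p(e)-e$, so the case $e_1=e_2$ below is the hyperfield counterpart of Fact \ref{fact:LL2}. The examples use radical extensions, as do those of \cite{Ve}. Homomorphisms over $p$ can exist only if $e_1\mid e_2$.

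\begin{theorem}\label{thm:discrete}
Let $e_1\mid e_2$, $a=\nu(e_1)$ and $N=N(e_1,e_2)$. Let $K_1,K_2$ range over complete discrete valued fields of ramification indices $e_1,e_2$, with arbitrary residue fields.
\begin{enumerate}
\item If $m\ge N$, every homomorphism $K_1\to\CH_m(K_2)$ over $p$ agrees in $\CH_{m-ae_2}(K_2)$ with an embedding $K_1\to K_2$.
\item If $p\mid e_1$ and $m=N-1$, there is such a homomorphism for which $K_1$ does not embed into $K_2$, even as an abstract field.
\item If $p\mid e_1$ and $m\ge N$, there is such a homomorphism which agrees with no embedding in $\CH_{m-ae_2+1}(K_2)$.
\end{enumerate}
In (2) and (3) the fields can be taken totally ramified over $\BQ_p$, and if $e_1=e_2$, the homomorphisms then induce isomorphisms $\CH_m(K_1)\cong\CH_m(K_2)$.
\end{theorem}
\begin{proof}
Part (1) follows from Theorem \ref{thm:lifting}, since $\delta(K_1)\le a$ by Theorem \ref{thm:bound}. For the rest let $K_1=\BQ_p(\pi)$ with $\pi^{e_1}=-p$. All homomorphisms will come from Lemma \ref{lem:simple}(2), which also gives the last assertion.

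(2) We construct $K_2$, totally ramified of degree $e_2$ over $\BQ_p$, and $\Pi,w\in K_2$ such that
\[
\Pi^{e_2}=-pv,\qquad v=w^{p^{a-1}},\qquad\nu(v-1)=m/e_2,
\]
and $v$ is not a $p^a$-th power in $K_2$. Then $\pi\mapsto[\Pi^{e_2/e_1}]$ defines the homomorphism, and $-p$ is not an $e_1$-th power in $K_2$.

Suppose first that $p-1\nmid e_2$, and put $j=\lfloor e_2/(p-1)\rfloor$, so that $0<j<e_2$. Let $K_2$ be generated by a root $\Pi$ of $X^{e_2}+p^{a+1}X^j+p$. Then $v=1+p^a\Pi^j$. Using the logarithm, we find $w\in K_2$ with $w^{p^{a-1}}=v$ and $\nu(w-1)=1+j/e_2$. Suppose $v=x^{p^a}$ with $x\in K_2$. As $K_2$ has no primitive $p$-th root of unity, $w=x^p$. Write $\nu(x-1)=i/e_2$. Since $(p-1)i\ne e_2$, we get $e_2+j=\min\{pi,e_2+i\}$. But the right side is smaller than $e_2+j$ for $i\le j$, and larger for $i>j$.

Suppose next that $p-1\mid e_2$, and write $e_2=p^sn$ with $p\nmid n$. Let $F=\BQ_p(\varpi)$ with $\varpi^n=-p$. It contains $\BQ_p((-p)^{1/(p-1)})=\BQ_p(\zeta_p)$. For $w_0=1+(\zeta_p-1)^p$, the extension $F(w_0^{1/p})/F$ is unramified of degree $p$: substituting $1+(\zeta_p-1)X$ for the root leads to the residue equation $X^p-X=1$. Put $w=w_0^n$ and $K_2=F(\Pi)$, where $\Pi^{p^s}=\varpi w_0^{p^{a-1}}$. The displayed conditions hold.

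The extension $K_2/F$ is a tower of Kummer extensions, each obtained from a $p$-th root of a uniformizer. By Kummer theory, a unit which becomes a $p$-th power in such a step was one already. As $\zeta_p\in F$, a unit of $K_2$ whose $p$-th power is in $F$ therefore lies in $F$. So if $v=x^{p^a}$ with $x\in K_2$, then $x\in F$, and $w=\zeta x^p$ for a root of unity $\zeta\in F$ of $p$-power order. Now $F(\zeta^{1/p})=F(w^{1/p})\ne F$, so $\zeta\ne1$. Thus a tamely ramified extension of $\BQ_p$ contains a primitive $p^2$-th root of unity, which is impossible.

(3) Let $K_2=\BQ_p(\Pi)$ with $\Pi^{e_2}=-p$, and identify $\pi$ with $\Pi^{e_2/e_1}$. Put $b=\pi(1+\Pi^{m-ae_2})$ and $r=m/e_2-a>1/(p-1)$. Then $\nu(b^{e_1}+p)=1+m/e_2$, so $\pi\mapsto[b]$ defines a homomorphism. An embedding sends $\pi$ to $\zeta\pi$ for a root of unity $\zeta$. Since $\nu(\zeta-1)\le1/(p-1)$ for $\zeta\ne1$, we always have $\nu(b/(\zeta\pi)-1)\le r$.
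\end{proof}

\begin{remark}
At the end of \cite[Section 4]{Lee}, Lee asks whether, for $p\mid e$ and $n>e(1+\nu(e))$, his lifting functor and the functor $\CH_n$ are inverse equivalences between complete discrete valuation rings and hyperfields with morphisms over $p$. The answer is no. Such $n$ satisfy $n\ge N(e,e)$, so $\CH_n$ is not full by Theorem \ref{thm:discrete}(3).
\end{remark}

For the fields in Fact \ref{fact:Lee} the lifting level can be computed. The following is the hyperfield form of the results of Fontaine \cite{Fo} and M.~Yoshida \cite{Yo} on the property $(P_m)$. We include a proof because we use it to test \eqref{eq:main}.

\begin{proposition}\label{prop:perfect}
Let $K$ be complete and discrete, with perfect residue field and ramification index $e$ divisible by $p$. Put $\rho=M(K)-1/e$. Then $\ell(K)=\delta(K)+\rho\le eM(K)-1$.
\end{proposition}
\begin{proof}
Let $F\subset K$ be the fraction field of the Witt ring, and let $E$ be the minimal polynomial over $F$ of a uniformizer $\pi$. The module $\Omega(F)$ is torsion-free by Theorem \ref{thm:bound}. It is $p$-divisible because every unit of $F$ is a $p$-th power modulo $p$. So the sequence of Lemma \ref{lem:trans} for $\BQ_p\subset F\subset K$ splits, and Lemma \ref{lem:simple} gives
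\[
\delta:=\delta(K)=\sum_{\pi'\ne\pi}\nu(\pi'/\pi-1)\le(e-1)\rho,
\]
where $\pi'$ runs over the roots of $E$. This proves the stated inequality.

Let $\lambda>\delta+\rho$, and let $f:K\to\CH^\lambda(L)$ be over $p$ with $L$ spherically complete. By Corollary \ref{cor:explicit}(2) we may embed $F$ into $L$ so that $f$ is over $F$. For $b\in f(\pi)$ we have $\nu(E(b))\ge1+\lambda$. If $\pi_0$ is a root of $E$ nearest to $b$, then $\nu(E(b))\le1+\delta+\nu(b/\pi_0-1)$. So $\nu(b/\pi_0-1)\ge\lambda-\delta>\rho$, and $\pi_0\in L$ by Krasner's lemma. By Lemma \ref{lem:points}, $f(h(\pi))=[h(b)]$ for $h\in F[X]$ of degree less than $e$. Hence $\pi\mapsto\pi_0$ is a lifting.

Conversely, give $F^{alg}(Y)$ the Gauss valuation in $Y-\pi$ with $\nu(Y-\pi)=M(K)$. Let $L$ be the closure of $F(Y)$ in its completion. Then $L$ is complete and discrete, and $\nu(E(Y))=1+\delta+\rho$. So there is a homomorphism $K\to\CH^{\delta+\rho}(L)$ over $F$. A lifting would fix the residue field, hence $F$, and so would give a root of $E$ in $L$. But the automorphisms $\tau$ of $F^{alg}/F$ with $\nu(\tau\pi-\pi)\ge M(K)$ extend to isometries fixing $L$, and they form a subgroup of index less than $e$. So no element of $L$ has degree $e$ over $F$.
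\end{proof}

When $L$ is discrete with perfect residue field, the lifting just constructed is the unique lifting in the sense of \cite[Subsection 3.2]{Lee}, because $\pi_0$ is the only root with $\nu(\pi_0-b)>M(K)$.

\begin{example}\label{ex:sharp}
Let $K=\BQ_p(\pi)$, where $\pi$ is a root of $E=X^e+p^{k+1}X^j+p$, with $p\mid e$, $k\ge0$ and $0<j<e$. Write $E(\pi(1+X))/p=\sum_{n\ge1}c_nX^n$. Then
\[
\nu(c_n)=\min\Big\{\nu\binom en,\ \nu\binom jn+k+\frac je\Big\},\qquad\delta=\nu(c_1),\qquad\rho=\max_{n\ge2}\frac{\delta-\nu(c_n)}{n-1},
\]
the last by the Newton polygon.
\begin{enumerate}
\item If $k=0$, $\nu(e)=1$ and $p\nmid j$, then $\delta=j/e$ and $\nu(c_p)=0$. So $\rho\ge\delta/(p-1)$.
\item If $e=p^s$, $s\ge k+2$ and $\nu(j)=1$, then $\delta=1+k+j/e$ and $\nu(c_p)=\delta-1$. So $\rho\ge1/(p-1)$.
\item If $e=p^s$, $s\ge k+2$ and $p\nmid j$, then $\delta=k+j/e$, and $\nu(c_n)<\delta$ forces $n\ge p^{s-k}$. So $\rho\le(k+1)/(p^{s-k}-1)$.
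\end{enumerate}
By (1) and (2), equality $\ell(K)=\kappa(\delta(K))$ occurs for a set of values of $\delta(K)$ which is dense in $(0,\infty)$. By (3), every pair $(d,d)$ with $d\ge0$ is a limit of pairs $(\delta(K),\ell(K))$. So neither side of \eqref{eq:main} can be replaced by a better continuous function of $\delta(K)$.
\end{example}

\section{Relative completeness via hyperfields}\label{sec:AKE}
In this section value groups are arbitrary. A valued field of mixed characteristic is \emph{finitely ramified of index $e$} if the interval $(0,\nu(p)]$ has exactly $e$ elements. We view $\CH_n(K)=K/(1+\fm^n)$ as a structure with multiplication, the ternary addition relation, comparison of values, and constants for $0$, $1$ and $[p]$. The next theorem was proved in \cite{Lee2} under the condition $n>e^2M$ when $p\mid e$, where $M$ is the analogue of $M(K)$. The reduction to complete fields is that of \cite[Section 5]{Lee}.

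\begin{theorem}\label{thm:AKE}
The number $N(e,e)$ is the least $n\ge1$ such that
\[
K_1\equiv K_2\iff\CH_n(K_1)\equiv\CH_n(K_2)
\]
for all henselian valued fields $K_1,K_2$ of mixed characteristic $(0,p)$ which are finitely ramified of index $e$.
\end{theorem}
\begin{proof}
The hyperfield is uniformly interpretable in the field, which gives one implication. Let $n\ge N(e,e)$ and $\CH_n(K_1)\equiv\CH_n(K_2)$. By the Keisler--Shelah theorem we may pass to ultrapowers and assume that the fields are $\aleph_1$-saturated and that the hyperfields are isomorphic over $p$. Then the value groups are isomorphic.

Coarsen each valuation by the convex subgroup $\Delta$ generated by $\nu(p)$. The coarse valuations are henselian. Their residue fields $K_i^\circ$ are complete discrete valued fields of characteristic $0$ and ramification index $e$. The hyperfield $\CH_n(K_i^\circ)$ is the substructure of $\CH_n(K_i)$ consisting of $0$ and the elements with value in $\Delta$. So these hyperfields are isomorphic over $p$.

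Theorem \ref{thm:discrete}(1) gives an embedding $K_1^\circ\to K_2^\circ$ which is bijective on first hyperfields. It is immediate, and hence onto by completeness. By the Ax--Kochen--Ershov theorem, henselian fields of residue characteristic $0$ with isomorphic residue fields and value groups are elementarily equivalent. So $K_1\equiv K_2$ as fields. Both original valuation rings are defined by $\exists y\,(y^k=1+px^k)$, where $k>e$ is prime to $p$ \cite[Remark 2.2]{ADJ}. Therefore $K_1\equiv K_2$ as valued fields.

If $p\mid e$, the fields in Theorem \ref{thm:discrete}(2) have $n$-th hyperfields isomorphic over $p$ for all $n<N(e,e)$, while $-p$ is an $e$-th power in only one of them.
\end{proof}

\end{document}
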